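# The true entropy of the local equilibrium equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Survey Propagation (SP) is the sum-product algorithm of a three-valued model whose zero energy states are called covers, and the Bethe entropy of that model is the SP complexity. We compute the true entropy of the model for random $K$-SAT with large $K$, at densities between $2^K\ln^2K/K$ and $K2^K$. For regular formulas we prove that the Bethe entropy and the SP marginals are asymptotically exact. The fixed point at which they are exact is, however, a repelling one. For ordinary random formulas the same expression gives the entropy to within $2^{-K/3}$. It follows that there are $2^{(1-o_K(1))N}$ covers on both sides of the satisfiability threshold, that they are exponentially more numerous than the clusters, and that almost none of them contains a solution.

## I. Introduction

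Many predictions of statistical physics for random combinatorial problems rest on counting clusters of solutions. For $K$-SAT this is done by the SP equations [1], whose complexity $\Sigma$ estimates the logarithm of the number of clusters per variable. Braunstein and Zecchina [2] gave these equations a combinatorial meaning. They introduced a local equilibrium condition (LEC) on configurations in $\{-1,*,1\}^N$ and proved two identities: Belief Propagation (BP) for the LEC model reproduces the SP marginals, and its Bethe entropy equals $\Sigma$. Maneva, Mossel and Wainwright [3] placed the model in a one-parameter family. Its zero energy states are now called *covers*.

Both identities relate one approximation to another, and both hold at every fixed point of SP. They do not say how many covers a random formula has, or which fixed point, if any, describes them. As pointed out in [2], a cover may also be *false*, meaning that no solution agrees with its assigned variables.

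Later work has concentrated on covers that represent clusters. Nontrivial true covers exist for $K\ge9$ [4]. Counting covers with prescribed statistics is central to the determination of the satisfiability threshold, first for large $K$ [5,6] and recently for all $K\geq3$ by Achlioptas and Vorobyev [7]. The unrestricted count has received less attention. Maneva and Sinclair [8] bounded the expected number of covers of each size for $K=3$. Kroc, Sabharwal and Selman [9] enumerated the covers of 3-SAT formulas with up to 90 variables. They found few false ones and proposed this as a reason for the success of SP. Related cavity computations for the whitening process appear in [10]. We know of no earlier determination of the typical number of covers.

Our aim is to replace the two identities of [2] by statements about the model itself. We consider the ordinary, or *uniform*, ensemble with $\alpha N$ clauses and the *regular* ensemble, in which every literal occurs $d$ times. Let $Z$ be the number of covers. Section II singles out a repelling solution of the SP equations, with complexity $\Sigma_{\rm u}$ and marginal $\pi$.

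**Theorem.** *There is $K_0$ such that the following statements hold whenever $K\ge K_0$ and $2^{K-1}\ln^2K\le d\le 2^{K-1}K^2$. In the uniform ensemble $d$ stands for $\lfloor K\alpha/2\rfloor$.*

- **(I)** *In the regular ensemble, the marginals $\mu_i$ of the uniform measure on covers satisfy $N^{-1}\sum_i\|\mu_i-\pi\|\to0$ in probability.*
- **(II)** *With high probability, $\ln Z=N\Sigma_{\rm u}+O(\ln N)$ in the regular ensemble, and $|N^{-1}\ln Z-\Sigma_{\rm u}|\le2^{-K/3}$ in the uniform ensemble.*
- **(III)** *In both ensembles, with high probability, all but an exponentially small fraction of the covers are false. The number of solutions, and hence of clusters, is at most $Z\exp(-N\alpha2^{-K-1})$.*

The range contains the satisfiability threshold $\alpha\simeq2^K\ln2$ and extends beyond it by a factor of order $K$. For $\alpha$ of order $2^K$ the entropy is $\ln2-(1+o(1))\ln^2K/K$.

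The upper bounds follow from a classification of the relevant BP fixed points. The lower bounds use a weighted second moment and small subgraph conditioning [11], a method applied to solutions of regular $K$-SAT in [12]. The edge colouring and the removal of atypical variables follow ideas of [5,6]. The use of weights to equalize marginals goes back to [13].

Throughout, $O(\cdot)$ and $o(\cdot)$ refer to $K\to\infty$, uniformly in $d$. The exceptions are $O(\ln N)$ and $N^{O(1)}$, whose constants may depend on $K$ and $d$. "With high probability" (whp) refers to $N\to\infty$. We write $H$ for entropy and $D(\cdot\|\cdot)$ for relative entropy.

## II. Survey Propagation, covers and K-SAT

A formula has $M$ clauses of $K$ positions each. An occurrence of a literal is called a *slot*. In the uniform ensemble $M=\lfloor\alpha N\rfloor$ and the $KM$ literals are independent and uniform. In the regular ensemble $\alpha=2d/K$ and the $2dN$ slots are dealt to the positions uniformly at random. In both, the probability that no clause repeats a variable stays bounded away from zero. The theorem therefore also holds conditionally on this event.

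A configuration $s\in\{-1,*,1\}^N$ is a cover if two conditions hold:

1. Every clause has a true slot or at least two starred slots.
2. Every variable with $s_i\ne*$ is *supported*: it has a true slot in a clause whose other slots are all false.

For clauses without repeated variables, these are the LEC constraints of [2].

Colour a slot yellow ($\mathsf y$) if it is false, red ($\mathsf r$) if it supports its variable, and cyan ($\mathsf c$) otherwise. Covers then correspond to colourings with the following allowed patterns.

- A clause has one red and $K-1$ yellow slots, or no red and at least two cyan slots.
- A variable is entirely cyan ($s_i=*$), or one of its literals is entirely yellow while the other has no yellow and at least one red slot.

On a regular formula, the SP equations with the same message $\eta$ on every edge read

$$u=\eta^{K-1},\qquad P=(1-u)^d,\qquad \eta=F(\eta):=\frac{1-P}{2-u-P}.\tag{1}$$

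The corresponding complexity and marginals are

$$\Sigma=\ln[P(2-P)]-\frac{2d(K-1)}{K}\ln(1-\eta^K),\qquad \pi(*)=\frac{P}{2-P},\qquad\pi(\pm1)=\frac{1-P}{2-P}.\tag{2}$$

Put $\gamma=d/2^{K-1}\in[\ln^2K,K^2]$ and $\ell=\ln(\gamma/\ln K)$.

**Lemma 1.** *Equation (1) has exactly one solution with $K^{-1}\le P\le K^{-1/2}$. It is repelling, with $F'(\eta)>2$. It satisfies $\eta<1/2$ and $du=(1+o(1))\ln K$, and its marginal and complexity obey*

$$\pi(*)=(1+o(1))\frac{\ell}{K},\qquad \Sigma_{\rm u}=\ln2-(1+o(1))\frac{\ell\ln K}{K}.$$

The proof is in Appendix A. From now on $\eta,u,P,\pi$ refer to this solution. Its BP messages are

$$m(\mathsf y)=\eta,\quad m(\mathsf c)=m(\mathsf r)=1-\eta,\qquad \hat m(\mathsf y)=\hat m(\mathsf c)=1-u,\quad\hat m(\mathsf r)=u.$$

They define laws on allowed variable patterns, on allowed clause patterns and on single colours:

$$b_V=\frac{\prod\hat m}{P(2-P)},\qquad b_C=\frac{\prod m}{1-\eta^K},\qquad b=\frac{m\,\hat m}{1-\eta^K}.\tag{3}$$

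By (1), every slot has law $b$ under both $b_V$ and $b_C$. We write $x=b(\mathsf y)=\pi(1)$ and $r=b(\mathsf r)=xu/(1-P)$. Thus $x=\frac12-o(1)$, $r=O(2^{-K})$, and $dr$ is of order $\ln K$.

In a regular formula the messages cancel in the following product, so every cover has the same weight:

$$w:=\frac{\prod_{\rm variables}b_V\ \prod_{\rm clauses}b_C}{\prod_{\rm slots}b}=e^{-N\Sigma_{\rm u}}.\tag{4}$$

## III. The repelling solution as the maximum of the Bethe entropy

For a fraction $f$ of stars, put $\varphi=1-f$, $\lambda=d(\varphi/2)^{K-1}$ and

$$S(f)=H(f)+\varphi\ln[2(e^\lambda-1)]-\lambda(1+f)-\lambda\varphi/K .\tag{5}$$

The next lemma is also proved in Appendix A.

**Lemma 2.** *$S$ has a unique maximizer $f_*$. With $\lambda_*=\lambda(f_*)$,*

$$1-f_*=2f_*(e^{\lambda_*}-1),\qquad f_*=(1+o(1))\ell/K,\qquad\lambda_*=(1+o(1))\ln K.$$

*Moreover $S(f_*)=\Sigma_{\rm u}+O(2^{-K/2})$, and $S(f)\le S(f_*)-K^{-6}$ whenever $|f-f_*|\ge K^{-3}$.*

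In the uniform ensemble we may let the number of clauses be Poisson, at the cost of a factor $N^{O(1)}$. Fix $s$ with $fN$ stars, and for the moment use $K\alpha/2$ in place of $d$ in $\lambda$. The number of clauses violating condition 1 is Poisson with mean $N(\lambda\varphi/K+2\lambda f)$. Each assigned variable has a Poisson number of supporting clauses, with mean $\lambda$. All these numbers are independent, so the expected number of such covers is at most $N^{O(1)}e^{NS(f)}$ (compare [8]). Restoring $d$ changes $S$ by $O(K^2/d)$. Lemma 2 and Markov's inequality now give the upper bound in **(II)** for this ensemble.

In the regular ensemble, let $\nu_V$ and $\nu_C$ be laws on allowed variable and clause patterns with a common average slot law $\nu$. By Stirling's formula, the expected number of covers with these empirical laws is at most $N^{O(1)}e^{N\Phi}$, where

$$\Phi=H(\nu_V)+\alpha H(\nu_C)-2dH(\nu).$$

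**Proposition 3.** *The unique maximizer of $\Phi$ is $(b_V,b_C)$, and the maximum is $\Sigma_{\rm u}$.*

*Proof.* The value at $(b_V,b_C)$ is $\Sigma_{\rm u}$, by (4). Take any maximizer. Let $f$ be its fraction of stars, and put $X=\nu(\mathsf y)=\varphi/2$, $R=\nu(\mathsf r)\le1/K$ and $u_0=X^{K-1}$.

*Location.* Apply Gibbs' inequality to $\nu_C$ with slot weights $X,\ 1-X,\ R/u_0$ for $\mathsf y,\mathsf c,\mathsf r$. The total weight of the allowed patterns is $1-X^K-K(1-X)u_0+KR$. Since $\nu(\mathsf c)\ln[\nu(\mathsf c)/(1-X)]\le-R+2R^2$, we obtain

$$\alpha H(\nu_C)-2dH(\nu)\le-\lambda\varphi/K-\lambda(1+f)+2dR(\ln u_0+2R).$$

The mean number of red slots per variable is $2dR$. So for any $y>0$, Gibbs' inequality also gives

$$H(\nu_V)+2dR\ln y\le H(f)+\varphi\ln[2(e^{dy}-1)].$$

If $R>2^{-K/2}$, the choice $y=u_0e^{1+2R}$ yields $\Phi\le O(K^2)-2dR<0$, which is impossible. Hence $R\le2^{-K/2}$, and $y=u_0e^{2R}$ yields

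$$\Phi\le S(f)+O(K^22^{-K/2}).$$

By Lemma 2, $|f-f_*|<K^{-3}$.

*BP equations.* All three colours have positive frequency, so $H(\nu)$ is smooth at the maximizer. If an allowed pattern had probability zero, mixing with $(b_V,b_C)$ would increase $\Phi$ at an infinite rate. The maximizer is therefore interior. Lagrange multipliers give positive messages with $\nu_C\propto\prod m'$, $\nu_V\propto\prod\hat m'$ and $\nu\propto m'\hat m'$.

Normalize $m'(\mathsf y)=p$, $m'(\mathsf c)=1-p$ and $m'(\mathsf r)=1-p+\varrho$. Put $t=p^{K-1}$ and $A=1/(1-t)$. Consistency at a clause gives

$$\frac{\hat m'(\mathsf r)}{\hat m'(\mathsf c)}=A-1,\qquad g:=\frac{\hat m'(\mathsf y)}{\hat m'(\mathsf c)}=1+(K-1)(A-1)\frac{\varrho}{p}.$$

Consistency at a variable gives

$$m'(\mathsf y):m'(\mathsf r):m'(\mathsf c)\;=\;g^{d-1}(A^d-1)\;:\;g^dA^{d-1}\;:\;1+g^d(A^{d-1}-1).$$

Hence $\varrho/p=(g^d-1)/[g^{d-1}(A^d-1)]$. It follows that either $g=1$ or

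$$\frac{(K-1)(A-1)}{A^d-1}\sum_{j=0}^{d-1}g^{-j}=1.\tag{6}$$

In the first case $\varrho=0$ and $p$ solves (1). The second case describes BP fixed points that do not come from SP, and we must exclude it.

*Exclusion of (6).* The product forms imply

$$\frac RX=\frac{t}{1-(1-t)^d},\qquad \frac{\varphi}{f}=2g^d(A^d-1),\qquad p=\frac{X}{X+g\,\nu(\mathsf c)}.$$

The first relation gives $t=O(2^{-K/2})$, and the second gives $g\ge1-t$. If $g\ge1$, the third gives $p\ge1/(3g)$. Then $A^d-1\ge t\ge(3g)^{1-K}$, so $g^d\le K(3g)^{K-1}$ and $g=1+O(K/d)$.

In all cases, therefore, $g=1+O(2^{-K/2})$ and $p=X(1+O(2^{-K/2}))$. Consequently $d\ln A=\lambda_*+o(1)$. The second relation and Lemma 2 now give $g^d=1+o(1)$. The left side of (6) is thus $(1+o(1))K\lambda_*e^{-\lambda_*}$, which tends to infinity.

So $p$ solves (1), with $(1-t)^d=(2+o(1))\ell/K$. By Lemma 1, $p=\eta$. ∎

This proves the upper bound in **(II)** for regular formulas.

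## IV. Entropy and complexity

For the lower bound we treat both ensembles in one model. Put $L=\lfloor d^{3/5}\rfloor$ and $\zeta=d^{-10}$. The model has $n$ variables, with $(1-4\zeta)N\le n\le N$, and two kinds of slots.

- Each literal has between $d-2L$ and $d+L$ *clean* slots, $n_1$ in total. They are dealt uniformly into clauses of size $K_1=K$.
- Each variable has at most $L$ *dirty* slots, $n_2$ in total. They are dealt uniformly and independently into clauses of size $K_2=K-1$. Either $n_2=0$ or $n_2\ge\zeta N$.

A configuration is *good* if it is a cover of the clean clauses and no dirty clause is entirely false. Dirty slots are coloured only yellow or cyan. The regular ensemble is a special case, and Appendix D reduces the uniform ensemble to this model.

There are finitely many types of variables, a type being the list of slot numbers. Passing to subsequences, we assume that the type frequencies converge.

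We extend the laws (3) so that the law of a slot depends only on its kind.

- A variable takes its value according to $\pi$. If its true literal has $d'$ clean slots, they are red independently with probability $\theta$, conditioned on at least one being red. Here $\theta/[1-(1-\theta)^{d'}]=r/x$. Call this law $b_i$.
- A clean clause has law $b_C$.
- The slots of a dirty clause are yellow independently with probability $\eta'$, conditioned on not all being yellow. We choose $\eta'=x+O(x^{K-1})$ so that each is yellow with probability $x$.

On both sides, a clean slot has law $b^1=b$ and a dirty slot has law $b^2=(x,1-x)$.

Define the weight $w$ of a good configuration by the ratio in (4), using these laws. Let $h$ be the vector of colour counts, and standardize it by

$$\xi^\tau(\sigma)=\frac{h^\tau(\sigma)-n_\tau b^\tau(\sigma)}{\sqrt{n_\tau b^\tau(\sigma)}},\qquad\tau=1,2.$$

Put $\chi=\mathbf 1\{|\xi|\le1\}$. We show in Appendix D that

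$$\ln w\le-N\Sigma_{\rm u}+\tfrac12N2^{-K/3}\quad\text{when }\chi=1.\tag{7}$$

Our random variable is $W=\sum_{s\ \rm good}w\chi$.

**Proposition 4.** *With high probability, $W\ge1/N$.*

Together with (4) and (7), this gives both lower bounds in **(II)**.

To compute the moments of $W$, let $p_C(h)$ be the probability of the counts $h$ when the clause patterns are sampled independently. Let $p_0(h)$ be their probability when the slots are sampled independently. Once the variables are coloured, dealing the slots produces a uniform arrangement of the colours. Hence

$$\mathbb EW=\mathbb E_V[\chi\Lambda],\qquad \mathbb EW^2=\mathbb E_V[\chi\chi'\Lambda_2],\qquad\Lambda=\frac{p_C(h)}{p_0(h)}.\tag{8}$$

Here $\mathbb E_V$ samples the variable patterns independently from the $b_i$, in two independent copies for the second moment. The ratio $\Lambda_2$ is defined like $\Lambda$, for pairs of colours.

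Everything depends on showing that correlated pairs are negligible. Let $\nu_i$ be arbitrary laws on pairs of patterns of the variables, and let $\nu^\tau$ be their averages over the slots of kind $\tau$. Put

$$\mathcal D=\sum_iD(\nu_i\|b_i\otimes b_i),\qquad a=\frac{\nu^1(\mathsf y,\mathsf y)}{x^2}-1,$$

$$I_\tau(\nu)=\sup_{G>0}\Big\{K_\tau\,\mathbb E_\nu\ln G-\ln\mathbb E\prod_{j=1}^{K_\tau}G(\sigma_j,\sigma'_j)\Big\}.$$

In the last expectation, $\sigma$ and $\sigma'$ are independent patterns of a clause of kind $\tau$.

**Lemma 5.** *If both marginals of each $\nu^\tau$ equal $b^\tau$ and $|a|\le0.8$, then*

$$\sum_\tau n_\tau\Big[D(\nu^\tau\|b^\tau\otimes b^\tau)-\frac{I_\tau(\nu^\tau)}{K_\tau}\Big]\le0.95\,\mathcal D.\tag{9}$$

The proof is in Appendix C. We use it as follows. Call a pair of configurations *$\epsilon$-correlated* if the empirical law of its colour pairs, for either kind, or of its value pairs $(s_i,s_i')$, is at distance at least $\epsilon$ from the product law. For every $\epsilon>0$ there are $\epsilon',c>0$ such that, for large $N$,

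$$\mathbb E_V\big[\Lambda_2;\ \epsilon\text{-correlated},\ |a|\le0.8,\ \text{slot marginals within }\epsilon'\text{ of }b^\tau\big]\le e^{-cN}.\tag{10}$$

To see this, fix one of the polynomially many choices of the empirical laws, and let $\nu_i$ be the conditional law at variable $i$. By superadditivity of relative entropy, this choice has probability at most $e^{-\mathcal D}$. By the Chernoff and Stirling bounds, $\ln\Lambda_2$ is at most the left side of (9) plus $O(\ln N)$.

If (10) failed, we could average the $\nu_i$ within types and take a limit with $N\to\infty$ and $\epsilon'\to0$. In this limit $\mathcal D/N$ is positive, because the pair is $\epsilon$-correlated. As $I_\tau$ is lower semicontinuous, the limit would violate (9), which is homogeneous in the numbers of variables of each type.

Pairs with $|a|>0.8$ are handled by counting. If the slot marginals are close to $b$, each configuration has $o(1)n$ stars, and $(\frac{1+a}{2}+o(1))n$ literals are false in both. So $s'$ differs from $s$ or from $-s$ in at most $0.12n$ places. Since $H(0.12)+0.12\ln2<\frac12$,

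$$\text{each }s\text{ has at most }e^{N/2}\text{ such partners }s'.\tag{11}$$

By (7), these pairs contribute at most $e^{-N/10}\,\mathbb EW$ to $\mathbb EW^2$. Appendix B evaluates the remaining, nearly uncorrelated pairs and completes the proof of Proposition 4.

### Marginals, false covers and clusters

Consider the regular ensemble. We know that $Z\ge e^{N\Sigma_{\rm u}}/N$ whp. By Proposition 3, all but an exponentially small fraction of the covers then have slot law within $\epsilon'$ of $b$. Among such covers, (4), (10) and (11) show that the expected number of $\epsilon$-correlated pairs is at most $e^{N(2\Sigma_{\rm u}-c)}$ for some $c>0$.

The empirical law of $(s_i,s'_i)$ for two independent uniform covers therefore converges in probability to $\pi\otimes\pi$. Averaging over the two covers gives, for each value $v$,

$$\frac1N\sum_i\mu_i(v)\to\pi(v),\qquad\frac1N\sum_i\mu_i(v)^2\to\pi(v)^2.$$

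This proves **(I)**.

In both ensembles the expected number of solutions is at most $N^{O(1)}2^N(1-2^{-K})^M$. In the regular case this follows by conditioning independent fair slots on exactly half being true. Now $\alpha2^{-K}=(1+o(1))e^{\ell}\ln K/K$ and $\ell\to\infty$, so both $\ln2-\Sigma_{\rm u}$ and $H(2f_*)$ are $o(\alpha2^{-K})$. With **(II)**, this gives the bound on the number of solutions.

By Section III and **(II)**, covers with more than $2f_*N$ stars form an exponentially small fraction of $Z$. A solution agrees with at most $e^{NH(2f_*)}$ configurations having fewer stars. The true covers are therefore an exponentially small fraction as well, which proves **(III)**.

## V. Discussion and Conclusions

For regular formulas in our range, the identities of [2] describe the LEC model exactly: its true entropy is an SP complexity and its true marginals are SP marginals. The relevant fixed point is a repelling one, so it is not the one selected by iterating SP from a generic starting point.

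The entropy of the model is consequently not the logarithm of the number of clusters. Near the threshold it is close to $\ln2$, whereas the entropy of the solutions is close to zero. To count clusters one must restrict the covers, as is done in [5–7]. Statement **(III)** shows that this restriction is necessary, and that the scarcity of false covers reported in [9] for small 3-SAT formulas does not carry over to large $K$.

We have not computed $K_0$, and we prove nothing for $K=3$. In the uniform ensemble we determine the entropy only to within $2^{-K/3}$ and do not treat the marginals. We expect its exact value to be the complexity of a repelling solution of the distributional SP equations. This remains open.

## Appendix A: The function S and the repelling solution

Put $\omega=\varphi/[2f(e^\lambda-1)]$ and $\beta=2(K-1)\lambda f/\varphi$. Since $\lambda'=-(K-1)\lambda/\varphi$,

$$S'=\ln\omega-\beta(\omega-1),\qquad(\ln\omega)'=-\frac1{f\varphi}+\frac{(K-1)\lambda e^\lambda}{\varphi(e^\lambda-1)}.$$

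Let $J$ be the interval on which $f\ge1/K$ and $\lambda\ge\frac12\ln K$. On $J$ we have

$$f\le\frac{3\ln K}{K},\qquad\beta\ge2\lambda,\qquad\omega\ge e^{-\lambda},\qquad(\ln\omega)'\ge K.$$

At the left end $\lambda\ge\gamma/e$, so $\omega<1$. At the right end $\omega>1$. Hence $\omega=1$ at exactly one point $f_*\in J$.

Where $\omega>1$ we have $S'\le-(\omega-1)$. Where $\omega<1$, the inequality

$$-\ln\omega\le(1-\omega)(1-\ln\omega)\le(1-\omega)(1+\lambda)$$

gives $S'\ge1-\omega$. Also $|1-\omega|\ge K|f-f_*|/2$ for $|f-f_*|\le K^{-3}$. Integration yields the gap $K^{-6}$ within $J$.

The equation $\omega=1$ gives $\lambda_*=(1+o(1))\ln K$. Then $(1-f_*)^{K-1}=\lambda_*/\gamma$ gives $f_*=(1+o(1))\ell/K$. Moreover

$$S(f_*)=\ln(2-e^{-\lambda_*})-\lambda_*\Big(f_*+\frac{1-f_*}{K}\Big)=\ln2-(1+o(1))\frac{\ell\ln K}{K}.\tag{12}$$

Two ranges remain. If $f\le1/K$, then $S\le\ln2+H(1/K)-\gamma/(3K)$. If $\lambda\le\frac12\ln K$, the bound $H(f)+\varphi\ln y\le\ln(1+y)$ gives $S\le\ln(2-e^{-\lambda})\le\ln2-\frac12K^{-1/2}$. Both are below $S(f_*)-1/K$.

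Next, throughout the window $K^{-1}\le P\le K^{-1/2}$,

$$F'(\eta)=\frac{(K-1)u}{\eta}\,\frac{dP+1-P}{(2-u-P)^2}\ge\frac{(K-1)\,du\,P}{4}\ge(1-o(1))\frac{\ln K}{8}.$$

So the window contains at most one fixed point. The equation $\omega=1$ says that $x_*=(1-f_*)/2$ equals $(1-e^{-\lambda_*})/(2-e^{-\lambda_*})$. Hence $F(x_*)-x_*=O(2^{-K})$. At $x_*$ we have $P=(2+o(1))\ell/K$, well inside the window, so there is a fixed point $\eta=x_*+O(2^{-K})$.

Substituting it in (2) and comparing with (12) gives $\Sigma_{\rm u}=S(f_*)+O(2^{-K/2})$. Lemmas 1 and 2 follow.

## Appendix B: Moments and short cycles

We use Janson's form of small subgraph conditioning [11]. Let $W\ge0$. Suppose that:

- counts $X_t$ converge jointly to independent Poisson variables with means $\mu_t$;
- under the law biased by $W$, they do so with means $\mu_t(1+\delta_t)$, where $\delta_t>-1$;
- $\mathbb EW^2/(\mathbb EW)^2\to\exp\sum_t\mu_t\delta_t^2<\infty$.

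Then $W/\mathbb EW$ converges in law to an almost surely positive variable.

**Gaussian limits.** Determinant formulas of the kind below appear in [14]. For two distinct slots of a clause of kind $\tau$, let $T_\tau$ be the conditional expectation operator from one slot to the other, restricted to functions of mean zero. Define $T_{i,e,e'}$ likewise for distinct slots $e,e'$ of variable $i$. Put

$$\mathbf C=\bigoplus_\tau(K_\tau-1)T_\tau,\qquad \mathbf V=\lim_N\sum_i\sum_{e\ne e'}\frac{T_{i,e,e'}}{\sqrt{n_{\tau(e)}n_{\tau(e')}}}.$$

The limiting covariance of $\xi$ is $1$ under $p_0$, $1+\mathbf C$ under $p_C$, and $1+\mathbf V$ under $\mathbb E_V$. Define $\hat{\mathbf C}$ and $\hat{\mathbf V}$ by replacing every $T$ by $T\otimes T$.

For each kind, differences of count vectors of clause patterns generate all integer vectors of sum zero, and the same holds for pairs of patterns. Indeed, one slot of an all-cyan pattern can be made yellow in either copy or in both. Also, each colour pair involving red occurs in a pair of patterns whose other slots involve no red.

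Thus $1+\mathbf C$ and $1+\hat{\mathbf C}$ are positive definite, and the local limit theorem gives, uniformly for bounded $\xi$,

$$\Lambda\to\det(1+\mathbf C)^{-1/2}\exp\big[\tfrac12\xi^{\top}\mathbf C(1+\mathbf C)^{-1}\xi\big].$$

By (8) and the central limit theorem under $\mathbb E_V$, $\mathbb EW$ tends to a positive constant.

For pairs, the standardized counts split into three blocks $(\xi,\xi',\hat\xi)$. The last corresponds to products of two functions of mean zero. All three covariances are block diagonal, with last blocks $1$, $1+\hat{\mathbf C}$ and $1+\hat{\mathbf V}$. The first two blocks contribute $(\mathbb EW)^2$. Put $Q=\hat{\mathbf C}(1+\hat{\mathbf C})^{-1}$. Subject to the tail estimate below, Gaussian integration over $\hat\xi$ gives

$$\frac{\mathbb EW^2}{(\mathbb EW)^2}\to\det(1+\hat{\mathbf C})^{-1/2}\det\big(1-(1+\hat{\mathbf V})Q\big)^{-1/2}=\det(1-\hat{\mathbf V}\hat{\mathbf C})^{-1/2}.\tag{13}$$

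**Cycles.** Classify the cycles through $j\ge1$ variables and $j$ clauses by the types of their variables and the slots they use. Degrees are bounded, so the usual factorial moment calculation makes the counts $X_t$ asymptotically independent and Poisson. Two given slots of kind $\tau$ share a clause with probability asymptotic to $(K_\tau-1)/n_\tau$. A rooted oriented class therefore contributes to $\mu_t$ the product of these factors and of the numbers of variables of the required types, divided by $2j$.

Under the law biased by $W$, the formula can be sampled in three steps. The variable patterns have a bounded density with respect to $\prod b_i$. The clause patterns are independent, conditioned on the counts $h$, an event of probability at least $N^{-O(1)}$. Finally, slots of equal kind and colour are matched uniformly.

The pattern frequencies thus converge to the reference laws, and the same factorial moment calculation applies. Each mean is multiplied by the trace of the product of the two-slot Markov kernels around the cycle. This trace is $1+\delta_t$, where $\delta_t$ is the trace of the product of the corresponding operators $T$. Since $(\operatorname{tr}T)^2=\operatorname{tr}(T\otimes T)$,

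$$\sum_{t\ \text{of length }j}\mu_t\delta_t^2=\frac1{2j}\operatorname{tr}(\hat{\mathbf V}\hat{\mathbf C})^j.\tag{14}$$

Every row of a variable kernel gives red probability $O(2^{-K})$. The yellow and cyan rows of a clause kernel are within $O(2^{-K})$ of the slot law. A variable kernel followed by a clause kernel therefore has all its rows within $O(2^{-K})$ of the slot law. Hence $|\delta_t|\le[O(2^{-K})]^j<1$.

The sum of the $\mu_t$ of length $j$ is at most $[O(Kd)]^j$, so (14) is at most $[O(Kd\,4^{-K})]^j$. It follows that $\hat{\mathbf V}\hat{\mathbf C}$ has spectral radius below one, and that the right side of (13) equals $\exp\sum_t\mu_t\delta_t^2$.

**Tails.** Put $B=1+\hat{\mathbf V}$ and $Q_z=z\hat{\mathbf C}(1+z\hat{\mathbf C})^{-1}$ for $0\le z\le1$. The symmetric matrix $1-B^{1/2}Q_zB^{1/2}$ is the identity at $z=0$. Its determinant is $\det(1-z\hat{\mathbf V}\hat{\mathbf C})/\det(1+z\hat{\mathbf C})$, which never vanishes. It is therefore positive definite at $z=1$, and $(B+\epsilon_1)^{-1}>Q+2\epsilon_2$ for some $\epsilon_1,\epsilon_2>0$.

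Consider $|\hat\xi|\le\epsilon\sqrt N$ with $\epsilon$ small and $\chi\chi'=1$. Exponential tilting and the local limit bound for $p_C$, together with Stirling's formula for $p_0$, give

$$\Lambda_2\le\text{const}\cdot\exp\big[\tfrac12\hat\xi^\top(Q+\epsilon_2)\hat\xi\big].$$

By Chernoff's bound, the $\mathbb E_V$-probability that $\hat\xi$ lies in a unit cell at $y$ in this region is at most

$$\exp\big[-\tfrac12y^\top(B+\epsilon_1)^{-1}y+\text{const}\cdot(1+|y|)\big].$$

The product of these bounds is summable over cells, uniformly in $N$. The region $|\hat\xi|>\epsilon\sqrt N$ is exponentially small by (10) and (11). This justifies (13). Janson's theorem applies and proves Proposition 4.

## Appendix C: Proof of the pair inequality

We use the variational inequality for relative entropy. For functions $X_i$ of the pair of patterns at $i$, and real $t$,

$$t\sum_i(\mathbb E_{\nu_i}X_i-\mathbb EX_i)\le\mathcal D+\sum_i\ln\mathbb E\,e^{t(X_i-\mathbb EX_i)},\tag{15}$$

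where $\mathbb E$ refers to $b_i\otimes b_i$.

**Clean clauses.** Let $\rho=\nu^1/(b\otimes b)$ and $q=(1+a)^{K-1}$. Let $\rho^\circ=1+\delta$ be $\rho$ with its $(\mathsf r,\mathsf r)$ entry replaced by 1, and let $|\delta|$ be the largest absolute entry of $\delta$. The marginal constraints and $|a|\le0.8$ give $\rho^\circ\le1.81$ on $\{\mathsf y,\mathsf c\}^2$ and $\rho^\circ\le2.1$ elsewhere.

In the definition of $I_1$, take $G=\rho$, except that $G(\mathsf r,\mathsf r)=\rho(\mathsf r,\mathsf r)/q$. Zero entries are allowed by a limit. A given slot of a clause is red in both copies with probability $r^2$, and then all other slots are yellow in both. Hence

$$\mathbb E\prod G=\mathbb E\prod\rho^\circ+Kr^2[\rho(\mathsf r,\mathsf r)-q].$$

Write $b_C=b^{\otimes K}+\varepsilon$. The signed measure $\varepsilon$ has zero one-slot marginals. Comparing both laws with independent yellow and cyan slots of bias $\eta$ gives

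$$\sum_\sigma|\varepsilon(\sigma)|\,2^{\#\text{red}(\sigma)}=O(Kr).$$

The polynomial $t\mapsto\int\prod(1+t\delta)\,d(\varepsilon\otimes\varepsilon)$ vanishes at 0 together with its first derivative. Bounding its second derivative on $[0,1]$, its value at 1 is $O(K^4r^2\,1.81^K|\delta|^2)$.

Put $\Delta=r[\rho(\mathsf r,\mathsf r)-1]$. The $b$-average of a row or column of $\rho^\circ$ is 1, except for the red one, where it is $1-\Delta$. Use the decomposition

$$b_C\otimes b_C=b_C\otimes b^{\otimes K}+b^{\otimes K}\otimes b_C-b^{\otimes K}\otimes b^{\otimes K}+\varepsilon\otimes\varepsilon.$$

The first three terms contribute $2(1-Kr\Delta)-(1-r\Delta)^K\le1-Kr\Delta$ to $\mathbb E\prod\rho^\circ$. Applying $\ln y\le y-1$, first to $\mathbb E\prod G$ and then to $q$, we get

$$D(\nu^1\|b\otimes b)-\frac{I_1}{K}\le r^2[\rho(\mathsf r,\mathsf r)-1]\ln q+O(K^3r^2\,1.81^K|\delta|^2).\tag{16}$$

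Since $n_1r^2=O(N2^{-K}\ln K)$, the last term times $n_1$ is at most $0.97^KN|\delta|^2$.

**Shared supports.** Apply (15) with $X_i$ the number of $(\mathsf r,\mathsf r)$ slots at $i$ and $t=(\ln q)/0.9$. Then $|t|=O(K|a|)$ and $e^{t_+}\le1.93^K$, where $t_+=\max(t,0)$.

The variable $X_i$ vanishes unless the two copies have the same assigned value. In that case its law has density at most 2 with respect to $\mathrm{Bin}(d',\theta^2)$, whose mean is $O(2^{-K}\ln K)$. Therefore

$$\ln\mathbb Ee^{t(X_i-\mathbb EX_i)}\le\tfrac12t^2\,\mathbb E[X_i^2e^{t_+X_i}]\le0.97^Ka^2 .$$

As $|a|\le|\delta|$, we obtain

$$n_1r^2[\rho(\mathsf r,\mathsf r)-1]\ln q\le0.9\,\mathcal D+0.97^KN|\delta|^2.\tag{17}$$

**Other colour pairs.** For $(\sigma,\sigma')\ne(\mathsf r,\mathsf r)$, let $X_i$ be the number of clean slots of $i$ with these colours, divided by $d\,b(\sigma)b(\sigma')$. If neither colour is red, $X_i=O(1)$. Otherwise $X_i$ is at most $O(1/\ln K)$ times the number of red slots at $i$, and that number has essentially binomial tails with mean $O(\ln K)$.

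In both cases $\ln\mathbb Ee^{t(X_i-\mathbb EX_i)}=O(t^2)$ for $|t|$ below an absolute constant. The left side of (15) is $t(n_1/d)\,\delta(\sigma,\sigma')$. Taking $t$ to be a small constant times $\delta(\sigma,\sigma')$ gives $N|\delta|^2=O(\mathcal D)$. With (16) and (17), the clean term of (9) is at most $(0.9+o(1))\mathcal D$.

**Dirty clauses.** Put $G=\nu^2/(b^2\otimes b^2)=1+\delta_2$, so that $G\le1/x$. The clause law is within $O(Kx^{K-1})$ of the product law in total variation, and it has the same one-slot marginals. The second derivative argument above, now with no red colour, bounds the dirty term of (9) by $O(n_2K^32^{-K}|\delta_2|^2)$.

Each variable has at most $L$ dirty slots. Hoeffding's lemma in (15) therefore gives $n_2|\delta_2|^2=O(L\mathcal D)$. Since $LK^32^{-K}=o(1)$, the dirty term is $o(1)\mathcal D$. Lemma 5 follows.

## Appendix D: Reduction of the uniform ensemble

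Start with the set $U$ consisting of the first $\lceil\zeta N\rceil$ variables and all variables having a literal whose degree differs from $d$ by more than $L$. By Chernoff's and Chebyshev's inequalities, $|U|\le2\zeta N$ whp. Then repeatedly add to $U$ any variable with more than $L$ slots in clauses that meet $U$.

**Size of $U$.** For a set $A$ of $vN$ variables with $v\le4\zeta$, let

$$Y(A)=\sum_{\rm clauses}(\text{number of slots of }A\text{ in the clause}-1)_+ .$$

With $e^t=1/(K^2\alpha v)$ we have $\mathbb Ee^{tY(A)}\le(1+K^2v^2e^t)^M\le e^{|A|}$. The probability that some set of this size has $Y(A)>2|A|$ is thus at most $(e^2K^4\alpha^2v)^{|A|}$. The sum over all sizes tends to zero. So whp $Y(A)\le2|A|$ for every such set.

Each addition increases $Y(U)$ by more than $L$. Reaching size $\lfloor4\zeta N\rfloor$ would give $Y(U)>L\zeta N>8\zeta N$, a contradiction. The final set therefore has $|U|<4\zeta N$.

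**The remaining formula.** Assign $*$ to all of $U$. Clauses with at least two slots of $U$ then impose no constraint. Call a clause dirty if it has exactly one slot of $U$, and delete that slot. Call it clean if it has none. Every good configuration of the remaining variables gives a cover of the original formula.

The required degree bounds hold by construction. Whp $U$ has at least $d\zeta N$ slots, and at most $2Y(U)\le16\zeta N$ of them lie in clauses with two or more slots of $U$. Hence $n_2\ge\zeta N$.

Now condition on $U$, on all its slots, on all clauses with at least two slots of $U$, and on the clean and dirty degrees of the other literals. Permuting the clean slots among themselves, or the dirty slots among themselves, leaves $U$ unchanged. Indeed, the initial set depends only on degrees, every addition is witnessed by clauses that we have fixed, and the stopping condition depends only on dirty degrees. The two arrangements are therefore uniform and independent, as Section IV requires.

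**Proof of (7).** Put $\kappa=L/d$. The function $\theta/[1-(1-\theta)^{d'}]$ is increasing in $\theta$, and the target value is $u/(1-P)$. Since $d'=d(1+O(\kappa))$ and $Pdu=o(1)$, the solution exists and satisfies $\theta=u(1+O(\kappa))$.

Hence $\ln b_i$ differs from $\ln\big[\prod_{\rm clean}\hat m/(P(2-P))\big]$ by $O(\kappa)(R_i+\ln K)$, where $R_i$ is the number of red slots at $i$. When $\chi=1$ we have $\sum_iR_i=O(N\ln K)$. The dirty clauses contribute $O(2^{-K})$ per slot to $\ln w$, and $n_2\le LN$.

The messages now cancel as in (4), leaving

$$\ln w=-n\ln[P(2-P)]+\frac{(K-1)n_1}{K}\ln(1-\eta^K)+O(NK^2\kappa).$$

Finally $n=N(1-O(\zeta))$, $n_1=2dN(1+O(\kappa))$ and $\kappa\le2^{-2K/5}$. So $\ln w=-N\Sigma_{\rm u}+O(NK^22^{-2K/5})$, which gives (7).
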